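\documentclass{article}

\title{A Short Proof of the Exact Recovery Threshold in the Geometric SBM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\fout}{f_{\mathrm{out}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\maketitle

\begin{abstract}
Gaudio and Jin determined the threshold for exact recovery in the Geometric Stochastic Block Model with distance-dependent edge probabilities. We give a short, self-contained proof of their result in every dimension. Above the threshold, the maximum likelihood labeling of a region with $O(\log n)$ vertices is exactly correct near the center of the region, up to a sign. Matching these signs gives a polynomial-time algorithm with no seed, propagation, or refinement phase. Below the threshold, one change of measure, applied at independent sites, shows that every estimator fails with probability tending to one.
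\end{abstract}

\section{Introduction}
\label{sec:intro}
Community detection asks for the hidden groups of a network, given its edges. In the Stochastic Block Model (SBM) \cite{HLL}, the probability of an edge depends only on the groups of its endpoints. The Geometric Stochastic Block Model (GSBM) \cite{SB} also gives each vertex a location. Two vertices at (rescaled) distance $t$ are joined with probability $\fin(t)$ if they belong to the same community, and with probability $\fout(t)$ otherwise.

Gaudio and Jin \cite{GJ25} showed that an integral $I(\fin,\fout)$ decides whether all labels can be recovered. Recovery is impossible when $I<1$ and is possible in polynomial time when $I>1$, with an extra connectivity condition in dimension one. Their algorithm labels a seed, propagates an approximate labeling through space, and then refines it. Much of the proof goes into showing that the propagation reaches far enough and that its mistakes do not accumulate.

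In this paper, we prove the same result without propagating approximate labels. A cube whose side is a constant multiple of the interaction range, which we call a \emph{window}, contains $O(\log n)$ vertices and so has polynomially many labelings. We can therefore both search through these labelings and take a union bound over them. We show that the most likely one is exactly correct, up to a sign, on the central part of the window. The proof consists of five Chernoff bounds, a lemma about subsets of $\Z^d$, and a short deterministic argument combining them. Our proof of the converse uses neither Cram\'er's theorem, nor a second moment computation over pairs of vertices, nor connectivity results for random geometric graphs.

\subsection{Related Work}
For step functions $\fin$ and $\fout$, Abbe, Baccelli, and Sankararaman \cite{ABS} proved impossibility, and Gaudio, Niu, and Wei \cite{GNW} matched it by introducing the seed--propagate--refine scheme. The scheme was extended to general pairwise observations in \cite{GGNW}, to proportional functions in dimension one in \cite{AKL}, and to the present setting in \cite{GJ25}.

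Two later papers are close to ours, and both allow more general models. Gaudio and Jin \cite{GJ26} treat several communities and general observations. They keep the three steps and use the connectivity proposition of \cite{GJ25}, which in turn rests on \cite{GNW}. Their converse, like that of \cite{GJ25}, combines Cram\'er's theorem, a second moment criterion from \cite{ABS}, and results on random geometric graphs. Hoeneveld, Otto, and Sala \cite{HOS} give a greedy propagation rule that needs no partition of space, assuming that the edge distributions are uniformly separated at short distances. They also use three steps, and they control the accumulation of mistakes along an adaptive order.

Several of our ingredients are known. Solving overlapping local problems and aligning the answers appears in \cite{ABS,CKST}, and with local maximum likelihood in \cite{FRS}. Exhaustive search is used to label the seed in \cite{GGNW,GJ26,HOS}. Union bounds over cuts are standard for maximum likelihood \cite{ABH,CSG}. The notion of an occupied block, and the idea that an isolated cluster needs too many unoccupied blocks around it, come from \cite{GNW}. We count those blocks by the usual extreme-point proof of the sumset bound $|A+B|\geq|A|+|B|-1$; extreme points play a similar role for random geometric graphs \cite{Penrose}. Property (d) of Lemma \ref{lem:typical} and its use follow the refinement analysis of \cite{GNW,GJ25}. Proving a converse by flipping single vertices follows \cite{ABS}, and exponential tilting is the classical way to prove large deviation lower bounds. Our contribution is the exactness of maximum likelihood in all windows at once (Proposition \ref{prop:window}), and the short proof that results.

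\subsection{Notation and Organization}
We write $\Lambda_j:=\{-j,\dots,j\}^d$, and $\nu_d$ is the volume of the unit ball in $\R^d$. Constants may depend on the model parameters but not on $n$, which is always taken sufficiently large. If $X\sim\mathrm{Pois}(\mu\log n)$, then Markov's inequality applied to $e^{\pm sX}$ gives, for $s>0$,
\begin{equation}
\label{eq:chernoff}
\P(X\geq a\log n)\leq n^{\mu(e^s-1)-sa},
\qquad
\P(X\leq a\log n)\leq n^{sa-\mu(1-e^{-s})}.
\end{equation}

Section \ref{sec:model} states the results, and Section \ref{sec:algorithm} gives the algorithm. Sections \ref{sec:connectivity} and \ref{sec:window} prove achievability, Section \ref{sec:impossibility} proves impossibility, and Section \ref{sec:conclusion} concludes.

\section{Model and Main Results}
\label{sec:model}
We use the model of \cite{GJ25}, with all lengths divided by $(\log n)^{1/d}$.

\begin{definition}
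Fix $\lambda,r>0$, an integer $d\geq1$, and measurable functions $\fin,\fout:[0,\infty)\to[0,1]$. A graph $G\sim\mathrm{GSBM}(\lambda,r,n,\fin,\fout,d)$ is generated as follows.
\begin{enumerate}
\item The vertex set $V$ is a Poisson process of intensity $\lambda\log n$ on the $d$-dimensional torus of side $L:=(n/\log n)^{1/d}$. We write $\|u-v\|$ for Euclidean distance on the torus.
\item The labels $\sigma^*(v)\in\{\pm1\}$ are independent and uniform.
\item Given $V$ and $\sigma^*$, the edge indicators $A_{uv}$ are independent Bernoulli variables, with mean $\fin(\|u-v\|)$ if $\sigma^*(u)=\sigma^*(v)$ and mean $\fout(\|u-v\|)$ otherwise.
\end{enumerate}
\end{definition}

\begin{assumption}
\label{assump}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\fin(t)=\fout(t)=0$ for $t>r$.
\item For some $\xi>0$, both functions take values in $(\xi,1-\xi)$ on $[0,r]$.
\item $\fin(t)\neq\fout(t)$ for almost every $t\in[0,r]$.
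\end{enumerate}
\end{assumption}

This assumption is in force throughout. Condition (iii), which is also used in \cite{GJ26}, is weaker than what \cite{GJ25} requires, namely finitely many points of equality and a separation condition away from them.

An estimator $\tilde\sigma$ is given the parameters, the locations, and the edges. It achieves \emph{exact recovery} if $\P(\tilde\sigma=\pm\sigma^*)\to1$. Define
\[
h(t):=1-\sqrt{\fin(t)\fout(t)}-\sqrt{(1-\fin(t))(1-\fout(t))}.
\]
Then $0\leq h\leq1$, and $h(t)=0$ exactly when $\fin(t)=\fout(t)$. The information metric of \cite{GJ25} is
\[
I=I(\fin,\fout):=\lambda\int_{\R^d}h(\|x\|)\,\mathrm{d}x=\lambda\nu_d\,d\int_0^r h(t)\,t^{d-1}\,\mathrm{d}t .
\]

\begin{theorem}[Achievability]
\label{thm:achievability}
Suppose that $I>1$, and that $\lambda r>1$ if $d=1$. Then a polynomial-time algorithm achieves exact recovery.
\end{theorem}

\begin{theorem}[Impossibility]
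\label{thm:impossibility}
Suppose that $I<1$, or that $d=1$ and $\lambda r<1$. Then every estimator satisfies $\P(\tilde\sigma=\pm\sigma^*)\to0$.
\end{theorem}

These statements contain Theorems 1 and 2 of \cite{GJ25}. Both proofs rest on two identities for the likelihood, which we now record.

Call two distinct vertices \emph{visible} to each other if their distance is at most $r$. Let $p_t$ and $q_t$ be the Bernoulli mass functions with means $\fin(t)$ and $\fout(t)$. For a visible pair at distance $t$, put
\[
w_{uv}:=\log\frac{p_t(A_{uv})}{q_t(A_{uv})},\qquad
J_{uv}:=\sigma^*(u)\sigma^*(v)\,w_{uv},\qquad h_{uv}:=h(t).
\]
Set all three to zero for other pairs and for $u=v$. Note that $|w_{uv}|\leq b:=\log(1/\xi)$. We write $J(S,T):=\sum_{u\in S,\,v\in T}J_{uv}$, define $h(S,T)$ likewise, and omit braces around singletons.

For $W\subseteq V$ and $\sigma:W\to\{\pm1\}$, the log-likelihood of the graph induced on $W$ is, up to a term that does not depend on $\sigma$,
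\[
\ell_W(\sigma):=\frac12\sum_{\{u,v\}\subseteq W}w_{uv}\,\sigma(u)\sigma(v).
\]
If $S\subseteq W$ is the set on which $\sigma$ differs from $\sigma^*$, then
\begin{equation}
\label{eq:cut}
\ell_W(\sigma^*)-\ell_W(\sigma)=J(S,W\setminus S).
\end{equation}
Given $V$ and $\sigma^*$, the $J_{uv}$ are independent over unordered pairs. Since $p\sqrt{q/p}=q\sqrt{p/q}=\sqrt{pq}$, a visible pair at distance $t$ satisfies, for every function $g$,
\begin{equation}
\label{eq:tilt}
\E\big[e^{-J_{uv}/2}g(J_{uv})\mid V,\sigma^*\big]
=\sum_{a\in\{0,1\}}\sqrt{p_t(a)q_t(a)}\;g\Big(\sigma^*(u)\sigma^*(v)\log\frac{p_t(a)}{q_t(a)}\Big).
\end{equation}
In particular, $\E[e^{-J_{uv}/2}\mid V,\sigma^*]=1-h_{uv}$.

\section{Exact Recovery Algorithm}
\label{sec:algorithm}
In Sections \ref{sec:algorithm}--\ref{sec:window} we assume the hypotheses of Theorem \ref{thm:achievability}. For an integer $m>2d$, let
\[
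Z:=\{z\in\Z^d:\|z\|\leq m-2d\},\qquad
D:=\begin{cases}m-2&\text{if }d=1,\\ |Z|-1&\text{if }d\geq2.\end{cases}
\]
As $m\to\infty$, the quantity $\lambda D(r/m)^d$ tends to $\lambda r>1$ if $d=1$, and to $\lambda\nu_dr^d\geq I>1$ if $d\geq2$. Fix $m$ such that
\begin{equation}
\label{eq:m}
\mu_0:=\lambda D(r/m)^d>1.
\end{equation}
Let $N:=\lfloor Lm/r\rfloor$, and divide the torus into congruent half-open cubes $B_z$, $z\in(\Z/N\Z)^d$, called \emph{blocks}. Their side lies between $r/m$ and $r/(m-1)$. As $m-2d+\sqrt d\leq m-1$, this has two consequences.
\begin{enumerate}[label=(B\arabic*)]
\item If $x-y\in Z$, then every point of $B_x$ is within distance $r$ of every point of $B_y$.
\item A vertex visible to a vertex of $B_x$ lies in a block $B_y$ with $y\in x+\Lambda_m$.
\end{enumerate}

\begin{definition}[Windows and Cores]
Let $k:=D+m$ and $K:=k+Dm$. The \emph{window} $W_z$ is the set of vertices in the blocks indexed by $z+\Lambda_K$. Its \emph{core} $C_z$ is the set of vertices in the blocks indexed by $z+\Lambda_D$.
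\end{definition}

Fix a constant $\mu_1$ with $\E|W_z|\leq\mu_1\log n$, and put $\Delta:=2\mu_1+2$.

\subsection{The Algorithm}
List the block indices as $z_1,z_2,\dots,z_{N^d}$ in a snake order, so that consecutive indices differ by a unit vector. Algorithm \ref{alg} maximizes the likelihood in each window separately, and uses one shared vertex to match the signs of consecutive windows.

\begin{algorithm}[H]
\caption{\texttt{Local Maximum Likelihood}}
\label{alg}
\begin{algorithmic}[1]
\Require $G\sim\mathrm{GSBM}(\lambda,r,n,\fin,\fout,d)$
\Ensure A labeling $\tilde\sigma:V\to\{\pm1\}$
\If{some window has more than $\Delta\log n$ vertices, or two consecutive cores are disjoint}
\State Return \texttt{FAIL}.
\EndIf
\For{$i=1,\dots,N^d$}
\State Find a maximizer $\sigma_i$ of $\ell_{W_{z_i}}$ by exhaustive search.
\If{$i>1$}
\State Pick $v\in C_{z_{i-1}}\cap C_{z_i}$, and replace $\sigma_i$ by $-\sigma_i$ if $\sigma_i(v)\neq\sigma_{i-1}(v)$.
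\EndIf
\State Set $\tilde\sigma=\sigma_i$ on $V\cap B_{z_i}$.
\EndFor
\end{algorithmic}
\end{algorithm}

There are $O(n/\log n)$ windows. Each has at most $2^{\Delta\log n}$ labelings, and each labeling is evaluated in $O(\log^2n)$ steps. The running time is therefore $O(n^{1+\Delta})$, counting arithmetic operations and evaluations of $w_{uv}$ at unit cost as usual.

\subsection{Proof Outline}
A union bound shows that if a labeling of a window $W$ is at least as likely as the truth, then its error set $S$ has $h(S,W\setminus S)=O(\log n)$. A block with many errors close to a block with many correct labels would contribute order $\log^2n$ to this sum. The well-populated blocks in and around the core are connected to each other (Section \ref{sec:connectivity}), so after a change of sign every block there contains few errors. Finally, when $I>1$, the evidence for the true label of each vertex is strong enough to withstand these errors, so a maximizer has no errors in the core (Section \ref{sec:window}).

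\section{Connectivity Within a Window}
\label{sec:connectivity}
The connectivity statement we need is deterministic. A \emph{path} is a sequence in $\Z^d$ whose consecutive differences lie in $Z$. Note that $Z$ is symmetric, contains $0$ and the unit vectors, and lies in $\Lambda_m$.

\begin{lemma}
\label{lem:connected}
If $U\subseteq\Lambda_K$ and $|U|<D$, then any two points of $\Lambda_k\setminus U$ are joined by a path in $\Lambda_K\setminus U$.
\end{lemma}
\begin{proof}
If $d=1$, then $Z=\{-D,\dots,D\}$, and consecutive points of $\Lambda_K\setminus U$ differ by at most $|U|+1\leq D$.

Let $d\geq2$. The $D$ shells $\Lambda_{j+m}\setminus\Lambda_j$, for $j=k,k+m,\dots,K-m$, are disjoint, so one of them avoids $U$. Fix such a $j$. This shell is connected by unit steps: every point can move outward to a face of $\Lambda_{j+m}$, and faces perpendicular to different axes meet. It thus suffices to join each $x\in\Lambda_k\setminus U$ to the shell.

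Let $\Gamma$ be the set of points reachable from $x$ in $\Lambda_K\setminus U$, and suppose that it misses the shell. No step can jump over the shell, so $\Gamma\subseteq\Lambda_j$. Hence $\Gamma+Z\subseteq\Lambda_K$, and so $(\Gamma+Z)\setminus\Gamma\subseteq U$. Let $x^-$ and $x^+$ be the first and last points of $\Gamma$ in the lexicographic order $\prec$. The points $x^-+z$ with $z\in Z$, $z\prec0$ come before all of $\Gamma$, and the points $x^++z$ with $z\in Z$, $z\succ0$ come after all of $\Gamma$. These are $|Z|-1=D$ distinct points of $U$, a contradiction.
\end{proof}

\section{Labeling a Window}
\label{sec:window}
We use two basic facts about Poisson processes \cite[Chapters 3 and 4]{LP}. First, for measurable $g$ with values in $[0,1]$,
\begin{equation}
\label{eq:pgf}
\E\prod_{u\in V}(1-g(u))=n^{-\lambda\int g}.
\end{equation}
Second, by the Mecke formula, the expected number of vertices with a translation-invariant property is $\lambda n$ times the probability that an extra vertex $o$ at the origin has it, where the label and edges of $o$ are drawn as in the model.

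Given $\delta>0$, call a block \emph{occupied} if it contains at least $2\delta\log n$ vertices. The next lemma contains all the probability needed for Theorem \ref{thm:achievability}.

\begin{lemma}
\label{lem:typical}
There are constants $\delta,\epsilon>0$ with $4b\delta|\Lambda_m|\leq I-1$ such that, with probability $1-o(1)$, the following hold for every window $W=W_z$ and every vertex $v$.
\begin{enumerate}[label=(\alph*)]
\item $|W|\leq\Delta\log n$.
\item Fewer than $D$ of the blocks indexed by $z+\Lambda_K$ are unoccupied.
\item At most $\frac\delta2\log n$ vertices $u$ visible to $v$ have $h_{uv}<\epsilon$.
\item $J(v,V)>(I-1)\log n$.
\item Every $S\subseteq W$ with $h(S,W\setminus S)\geq(\Delta+2)\log n$ has $J(S,W\setminus S)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By a union bound and the Mecke formula, it suffices to obtain failure probability $o(1/n)$ for one window and for $v=o$.

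(a) By \eqref{eq:chernoff} with $s=1$, the failure probability is at most $n^{\mu_1(e-1)-\Delta}\leq n^{-2}$.

(b) There are $O(1)$ ways to choose $D$ of these blocks. The number of vertices in the chosen blocks is Poisson with mean at least $\mu_0\log n$. By \eqref{eq:chernoff}, they are all unoccupied with probability at most $n^{2sD\delta-\mu_0(1-e^{-s})}$. By \eqref{eq:m}, the exponent is below $-1$ if we take $s$ large and then $\delta$ small. Fix such a $\delta$ that also satisfies $4b\delta|\Lambda_m|\leq I-1$.

(c) The number of such $u$ is Poisson with mean $\mu_\epsilon\log n$, where $\mu_\epsilon:=\lambda\vol\{x:\|x\|\leq r,\ h(\|x\|)<\epsilon\}$. By Assumption \ref{assump}(iii), $\mu_\epsilon\to0$ as $\epsilon\to0$. Take $s=6/\delta$ and fix $\epsilon$ with $\mu_\epsilon(e^s-1)\leq1$. Then \eqref{eq:chernoff} bounds the failure probability by $n^{-2}$.

(d) By \eqref{eq:tilt} and \eqref{eq:pgf}, $\E e^{-J(o,V)/2}=\E\prod_{u\in V}(1-h_{ou})=n^{-I}$. By Markov's inequality, the failure probability is at most $n^{(I-1)/2-I}=o(1/n)$.

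(e) Condition on locations and labels for which (a) holds. For each $S$ as in (e), Markov's inequality and \eqref{eq:tilt} give
\[
\P\big(J(S,W\setminus S)\leq0\mid V,\sigma^*\big)\leq\prod_{u\in S,\,v\in W\setminus S}(1-h_{uv})\leq e^{-h(S,W\setminus S)}\leq n^{-\Delta-2}.
\]
There are at most $2^{|W|}\leq n^\Delta$ such sets, so a union bound gives $n^{-2}$.
\end{proof}

For a labeling $\sigma$ of a window $W$ and $v\in W$, let $\tau(v,\sigma):=\sum_{u\in W}w_{uv}\sigma(u)$.

\begin{prop}
\label{prop:window}
Suppose that (a)--(e) hold. Let $\sigma$ be a labeling of $W=W_z$ with $\ell_W(\sigma)\geq\ell_W(\sigma^*)$. Then there is $\omega\in\{\pm1\}$ such that $\omega\,\sigma^*(v)\,\tau(v,\sigma)>0$ for all $v\in C_z$. If $\sigma$ maximizes $\ell_W$, then $\sigma=\omega\sigma^*$ on $C_z$.
\end{prop}
\begin{proof}
We may take $z=0$. Let $S:=\{v\in W:\sigma(v)\neq\sigma^*(v)\}$. By \eqref{eq:cut} we have $J(S,W\setminus S)\leq0$, so (e) gives
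\begin{equation}
\label{eq:smallcut}
h(S,W\setminus S)<(\Delta+2)\log n.
\end{equation}
Call a block \emph{wrong} if it contains at least $\delta\log n$ vertices of $S$, and \emph{right} if it contains at least $\delta\log n$ vertices of $W\setminus S$. Suppose that $B_x$ is wrong, $B_y$ is right, and $x-y\in Z$, where $x=y$ is allowed. By (B1) and (c), each $v\in S\cap B_x$ has $h_{uv}\geq\epsilon$ for at least $\frac\delta2\log n$ vertices $u\in W\setminus S$. Then $h(S,W\setminus S)\geq\frac12\epsilon\delta^2\log^2n$, contradicting \eqref{eq:smallcut}.

It follows that each occupied block of the window has exactly one of the two types, and that the type is constant along paths of occupied blocks. By (b) and Lemma \ref{lem:connected}, all occupied blocks indexed by $\Lambda_k$ have the same type. Replacing $\sigma$ by $-\sigma$ preserves $\ell_W$ and exchanges the types. We may therefore assume that they are all right, and prove the claim with $\omega=1$.

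Now every block indexed by $\Lambda_k$, occupied or not, contains fewer than $2\delta\log n$ vertices of $S$. Let $v\in C_0$. By (B2) and $k=D+m$, the vertices visible to $v$ lie in at most $|\Lambda_m|$ of these blocks. Using (d), we obtain
\[
\sigma^*(v)\,\tau(v,\sigma)=J(v,V)-2J(v,S)>(I-1)\log n-4b\delta|\Lambda_m|\log n\geq0.
\]
Finally, flipping the label of $v$ changes $\ell_W(\sigma)$ by $-\sigma(v)\tau(v,\sigma)$. A maximizer thus has $\sigma(v)\tau(v,\sigma)\geq0$, which forces $\sigma(v)=\sigma^*(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:achievability}]
Work on the event of Lemma \ref{lem:typical}. Two consecutive cores have at least $D$ blocks in common, so by (b) they share a vertex. Together with (a), this shows that Algorithm \ref{alg} does not return \texttt{FAIL}. By Proposition \ref{prop:window}, each $\sigma_i$ equals $\omega_i\sigma^*$ on $C_{z_i}$ for some sign $\omega_i$. The comparison at a shared vertex makes $\omega_i=\omega_{i-1}$. Hence $\tilde\sigma=\omega_1\sigma^*$.
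\end{proof}

\begin{remark}[A faster search]
\label{rem:fast}
Although Theorem \ref{thm:achievability} does not need it, the exhaustive sampling idea of Arora, Karger, and Karpinski \cite{AKK} reduces the running time to $n(\log n)^{O(1)}$. Assume (a)--(e), and let $W^+$ be the set of vertices in the blocks indexed by $z+\Lambda_{K+m}$. This set is covered by $2^d$ windows and contains all vertices visible to any $v\in W_z$. For $u$ uniform in $W^+$, the mean of $J_{uv}$ is therefore at least $\gamma:=(I-1)/(2^d\Delta)$.

Draw $u_1,\dots,u_M$ independently and uniformly from $W^+$, where $M:=\lceil2b^2\gamma^{-2}\log(e\Delta\log n)\rceil$. For every $s\in\{\pm1\}^M$, list the labeling $v\mapsto\sign\sum_j s_jw_{u_jv}$ of $W_z$, breaking ties arbitrarily. By Hoeffding's inequality, the choice $s_j=\sigma^*(u_j)$ gives $\sigma^*$ except with probability $|W_z|e^{-M\gamma^2/(2b^2)}\leq1/e$. After $\lceil2\log n\rceil$ repetitions, the list has $(\log n)^{O(1)}$ entries and contains $\sigma^*$ except with probability $n^{-2}$. Proposition \ref{prop:window} then applies to its most likely entry $\sigma$, so $\sign\tau(\cdot,\sigma)$ can replace the maximizer on the core.
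\end{remark}

\section{Proof of Impossibility}
\label{sec:impossibility}
Let $R$ be the number of sets $S\subseteq V$ with $J(S,V\setminus S)\leq0$. By \eqref{eq:cut}, this is the number of labelings that are at least as likely as $\sigma^*$.

\begin{lemma}
\label{lem:rank}
If $R\to\infty$ in probability, then every estimator satisfies $\P(\tilde\sigma=\pm\sigma^*)\to0$.
\end{lemma}
\begin{proof}
Fix $j\geq1$, and condition on the observations and on any randomness of the estimator. The posterior law of $\sigma^*$ is proportional to $e^{\ell_V}$. If $j$ or more labelings are at least as likely as $\tilde\sigma$, then $\{\tilde\sigma,-\tilde\sigma\}$ has posterior mass at most $2/j$. Otherwise, $\tilde\sigma=\pm\sigma^*$ implies $R<j$. Thus $\P(\tilde\sigma=\pm\sigma^*)\leq2/j+\P(R<j)$. Let $n\to\infty$ and then $j\to\infty$.
\end{proof}

\begin{prop}
\label{prop:information}
If $I<1$, then $R\to\infty$ in probability.
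\end{prop}
\begin{proof}
Choose $\Theta(n/\log n)$ points of the torus at mutual distances greater than $2r+2$, and let $Q_i$ be the ball of volume $1/\log n$ around the $i$th point. Let $\mathcal E_i$ be the event that $Q_i$ contains exactly one vertex $v$ and that $J(v,V)\leq0$. These events have the same probability, and they are independent because they are determined within disjoint balls of radius $r+1$. Each one that occurs contributes a set $\{v\}$ to $R$. It suffices to prove $\P(\mathcal E_i)\geq n^{-I-o(1)}$, since $R$ is then at least a binomial variable whose mean tends to infinity.

The ball $Q_i$ contains exactly one vertex $v$ with probability $\lambda e^{-\lambda}$. Condition on this event and on the location and label of $v$. The vertices outside $Q_i$ still form a Poisson process, and their labels and edges to $v$ are independent marks. Hence the values $J_{uv}$, for $u$ visible to $v$, form a Poisson process on $[-b,b]$, counted with multiplicity. Its intensity measure $\pi$ has total mass $|\pi|\leq\lambda\nu_dr^d\log n$.

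Let $\tilde\pi(\mathrm{d}x):=e^{-x/2}\pi(\mathrm{d}x)$. Averaging \eqref{eq:tilt} over the uniform label of $u$ and integrating over its location shows that $\tilde\pi$ is symmetric about zero, and that
\[
|\pi|-|\tilde\pi|=\lambda\log n\int_{u\notin Q_i}h(\|u-v\|)\,\mathrm{d}u\ \in\ [0,\,I\log n].
\]
Let $Y$ be the sum of the points of a Poisson process with intensity $\tilde\pi$. Then, under our conditioning,
\[
\P(J(v,V)\leq0)
=e^{-|\pi|}\sum_{j\geq0}\frac1{j!}\int\1\{x_1+\dots+x_j\leq0\}\,\pi^{\otimes j}(\mathrm{d}x)
=e^{|\tilde\pi|-|\pi|}\,\E\big[e^{Y/2}\1\{Y\leq0\}\big].
\]
The variable $Y$ is symmetric, and $\E Y^2=\int x^2\,\tilde\pi(\mathrm{d}x)\leq\theta^2$, where $\theta:=b\sqrt{\lambda\nu_dr^d\log n}$. Chebyshev's inequality and symmetry give $\P(-2\theta\leq Y\leq0)\geq3/8$. Therefore
\[
\P(\mathcal E_i)\geq\tfrac38\,\lambda e^{-\lambda}\,e^{-\theta}\,n^{-I}=n^{-I-o(1)}.\qedhere
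\]
\end{proof}

\begin{prop}
\label{prop:gaps}
If $d=1$ and $\lambda r<1$, then $R\to\infty$ in probability.
\end{prop}
\begin{proof}
Take $\lfloor L/(2r)\rfloor$ disjoint arcs of length $2r$, oriented clockwise. Let $X$ count the arcs whose first half is empty and whose second half is not. Then $X$ is binomial with mean $\lfloor L/(2r)\rfloor\,n^{-\lambda r}(1-n^{-\lambda r})\to\infty$, so $X\to\infty$ in probability. When $X\geq2$, the empty halves of these arcs split $V$ into $X$ nonempty sets, almost surely with no visible pair between different sets. Each such set $S$ has $J(S,V\setminus S)=0$, so $R\geq X$.
\end{proof}

Theorem \ref{thm:impossibility} follows from Lemma \ref{lem:rank} and Propositions \ref{prop:information} and \ref{prop:gaps}.

\section{Conclusion and Future Work}
\label{sec:conclusion}
We have reproved the threshold of Gaudio and Jin by showing that exact recovery in the GSBM is a local task. Above the threshold, the relative label of two visible vertices can be read from the graph within a bounded number of interaction ranges of them.

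Two questions remain about this approach. The algorithm of \cite{GJ25} runs in time $O(n\log n)$, which is faster than even the variant in Remark \ref{rem:fast}, and it would be useful to reach that bound with an equally short analysis. It would also be interesting to analyze local maximum likelihood when $\fin$ and $\fout$ agree on a set of positive measure, or with several communities as in \cite{GJ26,HOS}. Our proof uses Assumption \ref{assump}(iii) only in Lemma \ref{lem:typical}(c).

\end{document}
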